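\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\title{A short proof of the MAXCUT estimate for strictly supercritical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\whp}{w.h.p.\ }
\newcommand{\dist}{\mathrm{Dist}_{\mathrm{BP}}}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Krivelevich and Kronenberg proved that a maximum cut of $G\left(n,\frac{1+\varepsilon}{n}\right)$ typically misses $\Theta(\varepsilon^3)n$ edges. Their proof rests on the contiguous model of Ding, Lubetzky and Peres for the giant component. We give a short proof whose only external ingredient is the Erd\H{o}s--R\'enyi theorem on component sizes. The main step is deterministic: a walk around a spanning tree of a connected graph yields at most $16^k$ large sets, one of which is monochromatic in any $2$-coloring with at most $k$ monochromatic edges.
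\end{abstract}

\section{Introduction}

Color the vertices of a graph $G$ with two colors. The edges whose endpoints get different colors form a \emph{cut}, and the other edges are \emph{monochromatic}. The largest size of a cut is denoted by $\mathrm{MAXCUT}(G)$. For sparse graphs it is convenient to work with the smallest possible number of monochromatic edges,
$$\dist(G)=e(G)-\mathrm{MAXCUT}(G).$$
This is the \emph{distance of $G$ from bipartiteness}, as it counts the edge deletions needed to destroy all odd cycles.

We study this parameter in the binomial random graph $G(n,p)$ with $p=\frac cn$. Bayati, Gamarnik and Tetali \cite{BGT} showed that $\mathrm{MAXCUT}/n$ tends in probability to a constant depending on $c$, and Dembo, Montanari and Sen \cite{DMS} determined this constant up to $o(\sqrt c)$ for large $c$. At $c=1$ there is a phase transition: $\dist$ has bounded expectation for $c<1$, and is typically linear in $n$ for $c>1$. See Daud\'e, Mart\'inez, Rasendrahasina and Ravelomanana \cite{DMRR} for the range $c=1+o(1)$, and Dhara, Mukherjee and Sen \cite{DhMS} for the corresponding transition in the configuration model.

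For $c=1+\varepsilon$ with $\varepsilon$ small, Coppersmith, Gamarnik, Hajiaghayi and Sorkin \cite{CGHS} proved that $\dist$ has expectation $O(\varepsilon^3)n$ and is typically $\Omega\left(\varepsilon^3/\log(1/\varepsilon)\right)n$. They conjectured that the logarithm is unnecessary, and this was confirmed by Gishboliner, Krivelevich and Kronenberg \cite[Theorem 1.1]{GKK}. We give a new proof of the latter result, with explicit constants.

\begin{theorem}\label{thm:main}
For every fixed $\varepsilon\in(0,1)$, the random graph $G\sim G\left(n,\frac{1+\varepsilon}{n}\right)$ \whp satisfies
$$10^{-4}\varepsilon^3n\leq\dist(G)\leq4\varepsilon^3n.$$
\end{theorem}

The proof in \cite{GKK} uses a deep theorem of Ding, Lubetzky and Peres \cite{DLP}, which allows one to treat the $2$-core of the giant component as a random multigraph whose edges are subdivided into paths of independent geometric lengths. Our proof needs no information on the inner structure of the giant component. For the lower bound it is enough to know that it has $\Omega(\varepsilon)n$ vertices.

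The closest earlier argument is that of \cite{CGHS}. There, random edges are sprinkled on a giant component to show that the graph is bipartite with probability $e^{-\Omega(\varepsilon^3n)}$, and then a union bound is taken over the sets of $k$ edges that might be deleted. There are $e^{\Theta(k\log(n/k))}$ such sets, which is where the logarithm comes from. We keep the sprinkling, but take the union bound over at most $16^k$ sets of vertices, supplied by Lemma \ref{lem:main}.

This lemma combines two known ideas. The first is to cut a connected graph into pieces of similar size before adding random edges. See, for example, Krivelevich, Reichman and Samotij \cite{KRS} and Kang, Kang, Kim and Oum \cite{KKKO}, where the pieces are connected and their sizes depend on the maximum degree. The second is that replacing a tree by the path through its vertices in depth-first order at most doubles every cut. This fact was used in online learning by Herbster, Lever and Pontil \cite{HLP}. Our upper bound follows the standard approach of counting the edges that close cycles as the graph is exposed.

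\subsection{Notation and terminology}

We write $e(G)$ for the number of edges of $G$, and $e_G(U)$ for the number of those lying inside a vertex set $U$. We let $Q(G)$ be the number of unordered pairs of distinct vertices that lie in a common component of $G$. A \emph{$2$-coloring} is any assignment of two colors to the vertices, not necessarily a proper one.

The abbreviation \whp stands for ``with probability tending to $1$ as $n\to\infty$''. Unless stated otherwise, $\varepsilon$ is fixed and $n$ is sufficiently large in terms of $\varepsilon$. Logarithms are natural.

\section{Tools}

\subsection{Binomial distribution bounds}

\begin{lemma}\label{lem:bin}
Let $X\sim\Bin(m,q)$ and put $\mu=mq$.
\begin{enumerate}
\item For every $k\geq0$ we have $\Pr[X\leq k]\leq2^ke^{-\mu/2}$.
\item If $\mu\to\infty$ then \whp $X=(1+o(1))\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is Markov's inequality for $2^{-X}$, whose mean is $(1-q/2)^m\leq e^{-\mu/2}$. Item 2 is Chebyshev's inequality, as $\mathrm{Var}(X)\leq\mu$.
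\end{proof}

\subsection{The size of the giant component in random graphs}

The only result that we quote is the following classical one (see also Chapter 5 of \cite{JLR}).

\begin{theorem}[Erd\H{o}s and R\'enyi \cite{ER}]\label{thm:ER}
Fix $\delta\geq0$, and let $\theta$ be the largest solution in $[0,1)$ of $1-\theta=e^{-(1+\delta)\theta}$, so that $\theta>0$ if and only if $\delta>0$. Then \whp the largest component of $G\left(n,\frac{1+\delta}{n}\right)$ has $(\theta+o(1))n$ vertices, and the second largest has $o(n)$ vertices.
\end{theorem}

\begin{corollary}\label{cor:ER}
For every fixed $\varepsilon\in(0,1)$, each of the following holds w.h.p.
\begin{enumerate}
\item $G\left(n,\frac{1+\varepsilon/2}{n}\right)$ has a component with at least $\varepsilon n/2$ vertices.
\item $Q\left(G\left(n,\frac1n\right)\right)=o(n^2)$ and $Q\left(G\left(n,\frac{1+\varepsilon}{n}\right)\right)\leq2\varepsilon^2n^2$.
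\end{enumerate}
\end{corollary}

\begin{proof}
For $\delta>0$, taking logarithms in the equation for $\theta$ gives $\delta=\frac\theta2+\frac{\theta^2}3+\frac{\theta^3}4+\cdots$. Hence $\frac\theta2<\delta<\frac{\theta}{2(1-\theta)}$, that is, $\frac{2\delta}{1+2\delta}<\theta<2\delta$. Item 1 follows by taking $\delta=\varepsilon/2$. By Theorem \ref{thm:ER}, \whp $Q=(\theta^2/2+o(1))n^2$, and Item 2 follows by taking $\delta=0$ and $\delta=\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We begin with the deterministic statement behind the lower bound. Its point is that the bound on the size of the family does not depend on the size of the graph.

\begin{lemma}\label{lem:main}
Let $k,b$ be positive integers, and let $H$ be a graph having a component with at least $8kb$ vertices. Then there is a family $\mathcal U$ of at most $16^k$ vertex sets, each of size $kb$, such that every $2$-coloring of $H$ with at most $k$ monochromatic edges is constant on some $U\in\mathcal U$.
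\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of this component, and let $A$ be the larger side of the bipartite graph $T$, so that $|A|\geq4kb$. Fix a walk in $T$ that traverses every edge exactly twice, as in depth-first search. Let $a_1,\dots,a_{4kb}$ be the first $4kb$ distinct vertices of $A$ that it visits, in order of first visit. Cut this list into $4k$ \emph{blocks} of $b$ consecutive vertices, and let $\mathcal U$ consist of all unions of $k$ distinct blocks. Then $|\mathcal U|=\binom{4k}{k}\leq16^k$.

Consider a $2$-coloring with at most $k$ monochromatic edges. The part of the walk between the first visits to $a_i$ and to $a_{i+1}$ has even length, since both vertices lie in $A$. So if $a_i$ and $a_{i+1}$ have different colors, this part contains a step along a monochromatic edge. Different parts share no steps, and the whole walk has at most $2k$ steps along monochromatic edges. Thus the color changes at most $2k$ times along the list. It follows that at least $2k$ of the $4k$ blocks are monochromatic, and some $k$ of these have the same color.
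\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The lower bound.} Write $G=H\cup R$, where $H\sim G\left(n,\frac{1+\varepsilon/2}{n}\right)$ and $R\sim G(n,q)$ are independent, and $\left(1-\frac{1+\varepsilon/2}{n}\right)(1-q)=1-\frac{1+\varepsilon}{n}$. Note that $q\geq\frac{\varepsilon}{2n}$. Set
$$k=\left\lceil10^{-4}\varepsilon^3n\right\rceil\qquad\text{and}\qquad b=\left\lfloor\frac{\varepsilon n}{16k}\right\rfloor.$$
Then $8kb\leq\frac{\varepsilon n}{2}$ and $kb\geq\frac{\varepsilon n}{16}-k\geq\frac{\varepsilon n}{17}+1$.

By Item 1 of Corollary \ref{cor:ER}, \whp $H$ has a component with at least $8kb$ vertices. Condition on such an $H$, and let $\mathcal U$ be given by Lemma \ref{lem:main}. For each $U\in\mathcal U$, the variable $e_R(U)$ is binomial with mean
$$\binom{kb}{2}q\geq\frac12\left(\frac{\varepsilon n}{17}\right)^2\frac{\varepsilon}{2n}=\frac{\varepsilon^3n}{1156}\geq8k.$$
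If a $2$-coloring has at most $k$ monochromatic edges in $G$, then the same holds in $H$ and in $R$. The coloring is therefore constant on some $U\in\mathcal U$, and this set satisfies $e_R(U)\leq k$. By the union bound and Item 1 of Lemma \ref{lem:bin},
$$\Pr\left[\dist(G)\leq k\mid H\right]\leq16^k\cdot2^ke^{-4k}=\left(\frac{32}{e^4}\right)^k=o(1).$$

\emph{The upper bound.} Build $G$ from the empty graph in two rounds, with $q_1=\frac1n$ and $q_2=\frac{\varepsilon}{n-1}$. In round $i$, go over all pairs of vertices in a fixed order. For each pair, perform an independent trial with success probability $q_i$, and on success make the pair an edge, if it is not one already. Let $G_i$ be the graph at the end of round $i$. Then $G_1\sim G\left(n,\frac1n\right)$ and $G=G_2\sim G\left(n,\frac{1+\varepsilon}{n}\right)$.

Call a trial \emph{risky} if its two vertices are already joined by a path when its turn comes, and let $X_i$ be the number of successful risky trials in round $i$. The edges added in non-risky trials form a forest, so $\dist(G)\leq X_1+X_2$. Round $i$ has at most $Q(G_i)$ risky trials. By Item 2 of Corollary \ref{cor:ER}, \whp $Q(G_i)\leq t_i$ for $i=1,2$, where $t_1=\lfloor\varepsilon^3n^2\rfloor$ and $t_2=\lfloor2\varepsilon^2n^2\rfloor$.

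Whether a trial is risky is determined by the earlier outcomes. We may therefore read the outcomes of the successive risky trials of round $i$ from a separate sequence of independent Bernoulli$(q_i)$ variables, sampled in advance. Let $Y_i\sim\Bin(t_i,q_i)$ be the sum of the first $t_i$ terms of this sequence. Then $X_i\leq Y_i$ whenever $Q(G_i)\leq t_i$. By Item 2 of Lemma \ref{lem:bin}, \whp
\[
\dist(G)\leq X_1+X_2\leq Y_1+Y_2=(3+o(1))\varepsilon^3n\leq4\varepsilon^3n.\qedhere
\]
\end{proof}

\begin{remark}
The forest in the proof of the upper bound is a maximal spanning forest of $G$, and all such forests have the same number of edges. Thus a cut that \whp misses at most $4\varepsilon^3n$ edges can be found in linear time, by properly $2$-coloring any maximal spanning forest.
\end{remark}

\begin{remark}\label{re:rounds}
The constant $4$ can be replaced by any constant larger than $\frac23$. Fix a large integer $r$, and split the second round into $r$ rounds, the $j$th of which ends at edge probability $\frac{1+j\varepsilon/r}{n}$. That round has success probability $(1+o(1))\frac{\varepsilon}{rn}$, and \whp has at most $2(j\varepsilon/r)^2n^2$ risky trials. The initial round contributes $o(n)$, since $Q(G_1)=o(n^2)$. The resulting bound is $\left(2r^{-3}\sum_{j=1}^rj^2+o(1)\right)\varepsilon^3n$, and $2r^{-3}\sum_{j=1}^rj^2\to\frac23$ as $r\to\infty$.
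\end{remark}

\begin{remark}
The proof of the lower bound applies without change when $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. In this range the largest component of $H$ \whp has $(1+o(1))\varepsilon n$ vertices (see \cite{Luczak}), and $k$ still tends to infinity.
\end{remark}

\section{Concluding Remarks and Open Problems}

Two applications of Theorem \ref{thm:main} are given in \cite{GKK}. One is a proof of a conjecture of Frieze and Pegden \cite{FP} on homomorphisms to long odd cycles, and the other determines the order of the distance of a biased random tournament from $2$-colorability. Both depend on \cite{DLP} only through the statement of Theorem \ref{thm:main}, so they now have elementary proofs as well.

The randomness of $H$ served only to produce a large component. If $H$ is any connected graph on $n$ vertices and $R\sim G(n,q)$ with $n^{-2}\ll q\leq n^{-1}$, then the same computation with $k=\lceil qn^2/2000\rceil$ and $b=\lfloor n/(8k)\rfloor$ shows that \whp $\dist(H\cup R)>qn^2/2000$. No assumption on the degrees of $H$ is needed, and the order of magnitude is best possible when $H$ is bipartite.

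The constant $10^{-4}$ was chosen to keep the arithmetic short, and for small $\varepsilon$ the argument of \cite{GKK} gives a larger one. Neither argument determines the asymptotic value of $\dist(G)/(\varepsilon^3n)$ as $n\to\infty$ and then $\varepsilon\to0$. It would be interesting to settle this question, which was raised in \cite{GKK}.

\end{document}
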